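\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[small]{titlesec}
\usepackage[margin=28mm]{geometry}

\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Deg}{Deg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A resolvent proof of the distance bounds for graphs\\ with some negative Bakry-\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, M\"unch, Peyerimhoff and Rose showed that a graph whose Bakry-\'Emery curvature is bounded below, and uniformly positive outside a set of vertices, lies within an explicit distance of that set. We give a short, self-contained proof of their theorem, including the case of unbounded degree. The exceptional set is handled by one application of the maximum principle to the resolvent of the Laplacian. In finite dimension, the resulting radius grows like the square root of the negative curvature bound instead of exponentially.
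\end{abstract}

\section{Introduction}

By the Bonnet-Myers theorem, a positive lower bound on the Ricci curvature of a complete Riemannian manifold gives an upper bound on its diameter. Petersen and Sprouse \cite{PS98} showed that the curvature assumption may fail by an amount which is small in an integral sense.

The $\Gamma$-calculus of Bakry and \'Emery \cite{BE85} expresses Ricci bounds through the Laplacian alone, and so makes sense on graphs, see \cite{Sch99,LY10}. Liu, M\"unch and Peyerimhoff \cite{LMP18} deduced discrete Bonnet-Myers theorems from gradient estimates for the heat semigroup, which for unbounded Laplacians go back to \cite{HL17,GL15}. Together with Rose, they then admitted vertices of non-positive curvature. Their result reads as follows, in the notation of Section~\ref{sec:setting}.

\begin{theorem}[\cite{LMPR19}]\label{thm:LMPR}
Let $G$ be a complete graph with non-degenerate vertex measure and an intrinsic metric $\rho$. Fix $N\in(0,\infty]$ and $K,K_0>0$, and let $V_0$ consist of the vertices $x$ with $K_{G,x}(N)\le0$. Assume $CD(-K_0,N)$ everywhere and $CD(K,N)$ outside $V_0$. If $N=\infty$, assume also $\Deg_{\max}<\infty$.
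\begin{enumerate}[(i)]
\item For $V_0=\emptyset$ and $N=\infty$, one has $\diam_\rho(G)\le 2\sqrt{2\Deg_{\max}}/K$.
\item For $V_0=\emptyset$ and $N<\infty$, one has $\diam_\rho(G)\le\pi\sqrt{N/K}$.
\item For $V_0\ne\emptyset$ and $N=\infty$, one has $d(\cdot,V_0)\le 1+18.2\sqrt2\,\euler^{4K_0/K}\Deg_{\max}/\sqrt{KK_0}$.
\item For $V_0\ne\emptyset$ and $N<\infty$, one has $\rho(\cdot,V_0)\le R_\rho+18.2\,\euler^{2K_0/K}\sqrt{N/(K+K_0)}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) come from \cite{LMP18}. The difficulty in (iii) and (iv) is that the heat flow $P_tf$ acquires a gradient on $V_0$ even if $f$ has none there. In \cite{LMPR19}, this is controlled by a gradient estimate with an error term involving $P_t1_{V_0}$, a bound for $P_t1_{V_0}$ far from $V_0$, and a cutoff construction with a buffer zone. M\"unch \cite{Mue18} instead constructed a nonlinear semigroup by perpetual cutoff, and improved the radius in (iii) to $1+2\Deg_{\max}/K$. His article assumes bounded degree and $N=\infty$, and does not cover (iv). For diameter bounds under a Kato condition on the curvature, again for bounded degree, see \cite{MR19}.

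In this article, we avoid the difficulty by using the linear resolvent equation $\Delta u=\lambda(u-f)$. At a vertex where $\Gamma f=0$, it gives $\Gamma(u,\Delta u)=\lambda\Gamma u$, which outweighs the negative curvature as soon as $\lambda>K_0$. So if $\Gamma f$ vanishes on $V_0$, then $\Gamma u$ can have a positive maximum only outside $V_0$, and it obeys the same bound as if there were no exceptional set. No error term, buffer zone or nonlinear flow is needed. The heat semigroup enters only for $N<\infty$, through an estimate for constant curvature bounds which we also prove by the maximum principle. Beyond basic spectral theory, no outside result is used.

Several ingredients are borrowed. Smoothing, truncating and rescaling a nearly optimal test function is the strategy of \cite{LMPR19}. That functions which are constant around $V_0$ do not feel the curvature there is the starting point of \cite{Mue18}. Evaluating the Bochner inequality at a maximum is the classical Bernstein method, used on graphs in \cite{CLY14,Mue19}. Lipschitz decay of resolvents under Ollivier-type curvature bounds appears in \cite{LM24}, and a resolvent serves to estimate $\Delta P_tf$ in \cite{GHH26}. The new step is Proposition~\ref{prop:resolvent}.

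\section{Setting and main result}\label{sec:setting}

Throughout, $G=(V,w,m)$ is a connected, locally finite graph with at least two vertices, symmetric edge weights $w_{xy}\ge0$ and vertex measure $m>0$. We write $x\sim y$ if $w_{xy}>0$, and $d$ for the combinatorial distance. The set $T_1(V_0)$ consists of the vertices of $V_0\subset V$ and their neighbors. We put $\Deg(x)=\sum_y w_{xy}/m(x)$ and $\Deg_{\max}=\sup_x\Deg(x)$. The finitely supported functions form the space $\cC_c(V)$, and $\cC_0(V)$ is its closure in the supremum norm. For $f,g\colon V\to\RR$, let
\begin{align*}
\Delta f(x)&=\frac1{m(x)}\sum_y w_{xy}(f(y)-f(x)),\\
\Gamma(f,g)(x)&=\frac1{2m(x)}\sum_y w_{xy}(f(y)-f(x))(g(y)-g(x)),
\end{align*}
and set $\Gamma f=\Gamma(f,f)$ and $\Gamma_2f=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$. At each vertex, $f\mapsto\sqrt{\Gamma f}$ is a seminorm which does not increase when $f$ is replaced by $f_+=\max\{f,0\}$. By Cauchy-Schwarz,
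\begin{equation}\label{eq:CS}
\Gamma(f,g)^2\le\Gamma f\cdot\Gamma g,\qquad(\Delta f)^2\le2\Deg\cdot\,\Gamma f.
\end{equation}

\begin{definition}
\begin{enumerate}[(i)]
\item The condition $CD(K,N)$ holds at $x\in V$ if
\[
\Gamma_2f(x)\ge K\,\Gamma f(x)+\tfrac1N(\Delta f(x))^2\qquad\text{for all }f\colon V\to\RR.
\]
The supremum of all such $K$ is denoted by $K_{G,x}(N)$.
\item A metric $\rho$ is \emph{intrinsic} if $\Gamma\rho(x,\cdot)\le1$ on $V$ for every $x$. We write $R_\rho=\sup_{x\sim y}\rho(x,y)$ for its jump size and $\diam_\rho(G)$ for the diameter of $(V,\rho)$.
\item The measure $m$ is \emph{non-degenerate} if $\inf m>0$. The graph is \emph{complete} if there are $\eta_k\in\cC_c(V)$ with $\eta_k\uparrow1$ pointwise and $\Gamma\eta_k\le1/k$.
\end{enumerate}
\end{definition}

The resistance metric $\sigma(x,y)=\sup\{f(x)-f(y)\mid\Gamma f\le1\}$ is finite, as one sees by summing along a path. We measure the distance to a nonempty set $W\subset V$ by a finitely supported variant of it:
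\[
\cF_W:=\{f\in\cC_c(V)\mid \Gamma f\le1,\ f=0\text{ on }W\},\qquad
\sigma_W(x):=\sup_{f\in\cF_W}f(x)<\infty.
\]
Completeness is needed only for the following comparison.

\begin{proposition}\label{prop:compare}
If $G$ is complete and $\rho$ is intrinsic, then $\rho(x,W)\le\sigma_W(x)$ for all $x\in V$.
\end{proposition}

\begin{proof}
Let $r=\rho(x,W)$. The functions $(r\eta_k-\rho(x,\cdot))_+/(1+r/\sqrt k)$ belong to $\cF_W$, and their values at $x$ tend to $r$.
\end{proof}

We prove Theorem~\ref{thm:LMPR} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a complete graph with non-degenerate vertex measure and an intrinsic metric $\rho$. Let $V_0\subset V$, $N\in(0,\infty]$, $K>0$ and $K_0\ge0$ be such that
\begin{equation}\label{eq:CD}
CD(K,N)\text{ holds on }V\setminus V_0\quad\text{and}\quad CD(-K_0,N)\text{ holds on }V.
\end{equation}
\begin{enumerate}[(i)]
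\item If $V_0=\emptyset$ and $\Deg_{\max}<\infty$, then $\diam_\rho(G)\le2\sqrt{2\Deg_{\max}}/K$.
\item If $V_0=\emptyset$ and $N<\infty$, then $\diam_\rho(G)\le\pi\sqrt{N/K}$.
\item If $V_0\ne\emptyset$ and $\Deg_{\max}<\infty$, then
\[
d(x,V_0)\le1+\frac{2\Deg_{\max}}K\qquad\text{for all }x\in V.
\]
\item If $V_0\ne\emptyset$ and $N<\infty$, then
\[
\rho(x,V_0)\le R_\rho+\frac{\sqrt{8\pi N(K+K_0)}}K\qquad\text{for all }x\in V.
\]
\end{enumerate}
\end{theorem}

To recover the radii in Theorem~\ref{thm:LMPR}, put $s=K_0/K$ and note that
\[
\frac2K=\frac{2\sqrt s}{\sqrt{KK_0}}<\frac{18.2\sqrt2\,\euler^{4s}}{\sqrt{KK_0}},
\qquad
\frac{\sqrt{8\pi(K+K_0)}}K=\frac{\sqrt{8\pi}\,(1+s)}{\sqrt{K+K_0}}<\frac{18.2\,\euler^{2s}}{\sqrt{K+K_0}}.
\]
The radius in (iii) is that of \cite[Theorem~6.1]{Mue18}. The one in (iv) appears to be new.

\section{CD conditions and resolvents}

Let $m$ be non-degenerate, and let $\cD\subset\ell^2(V,m)$ be the domain of the Friedrichs extension of $\Delta|_{\cC_c(V)}$, with the graph norm. Testing against point masses shows that the extension is still given by the pointwise formula for $\Delta$. Green's formula $\|\sqrt{\Gamma u}\|_2^2=-\langle u,\Delta u\rangle$ passes from $\cC_c(V)$ to $\cD$ by form closure. Since $\inf m>0$, the space $\ell^2(V,m)$ embeds continuously in $\cC_0(V)$. Together with $|\sqrt{\Gamma u}-\sqrt{\Gamma v}|\le\sqrt{\Gamma(u-v)}$, this shows that
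\begin{equation}\label{eq:C0}
u\mapsto\Gamma u\quad\text{and}\quad u\mapsto\Delta u\quad\text{are continuous maps }\cD\to\cC_0(V).
\end{equation}
This is why the maxima below are attained. For $\lambda>0$ and $t\ge0$, we write $J_\lambda=\lambda(\lambda-\Delta)^{-1}$ and $P_t=\euler^{t\Delta}$.

\begin{proposition}\label{prop:resolvent}
Assume \eqref{eq:CD} and let $\lambda>K_0$. If $f\in\cC_c(V)$ satisfies $\Gamma f\le1$ on $V$ and $\Gamma f=0$ on $V_0$, then
\[
\sqrt{\Gamma J_\lambda f}\le\frac\lambda{\lambda+K}\qquad\text{on all of }V.
\]
\end{proposition}

\begin{proof}
Let $u=J_\lambda f\in\cD$, so that $\Delta u=\lambda(u-f)$. We may assume $\Gamma u\not\equiv0$. By \eqref{eq:C0}, $\Gamma u$ has a positive maximum at some vertex $z$. At $z$,
\[
0\ge\tfrac12\Delta\Gamma u=\Gamma_2u+\lambda\Gamma u-\lambda\Gamma(u,f)
\ge\Gamma_2u+\lambda\Gamma u-\lambda\sqrt{\Gamma u\,\Gamma f}.
\]
If $z\in V_0$, the right-hand side is at least $(\lambda-K_0)\Gamma u(z)>0$, which is impossible. Hence $z\notin V_0$, and we obtain $(\lambda+K)\Gamma u(z)\le\lambda\sqrt{\Gamma u(z)}$.
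\end{proof}

This reduces the distance bounds to the question of how far $J_\lambda$ moves a test function.

\begin{theorem}\label{thm:distance}
Assume \eqref{eq:CD}, let $\lambda>K_0$, and let $W\supset T_1(V_0)$ be nonempty. If $\|J_\lambda f-f\|_\infty\le\delta$ for all $f\in\cF_W$, then
\[
\sigma_W(x)\le2\delta\,\frac{\lambda+K}K\qquad\text{for all }x\in V.
\]
\end{theorem}

\begin{proof}
Let $f\in\cF_W$, and note that $\Gamma f=0$ on $V_0$. The function $(J_\lambda f-\delta)_+$ vanishes wherever $f$ does. By Proposition~\ref{prop:resolvent}, we therefore have $\frac{\lambda+K}\lambda(J_\lambda f-\delta)_+\in\cF_W$, and so
\[
f(x)-2\delta\le J_\lambda f(x)-\delta\le\frac\lambda{\lambda+K}\,\sigma_W(x).
\]
Take the supremum over $f$ and rearrange, using $\sigma_W(x)<\infty$.
\end{proof}

For bounded degree, the resolvent equation itself supplies $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (iii)]
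Take any $\lambda$ and $W$ as in Theorem~\ref{thm:distance}. For $f\in\cF_W$, \eqref{eq:CS} and Proposition~\ref{prop:resolvent} give
\[
|J_\lambda f-f|=\frac{|\Delta J_\lambda f|}\lambda\le\frac{\sqrt{2\Deg_{\max}}}{\lambda+K}.
\]
Hence $\rho(x,W)\le2\sqrt{2\Deg_{\max}}/K$ by Proposition~\ref{prop:compare} and Theorem~\ref{thm:distance}. For (i), let $W$ be a single vertex. For (iii), let $W=T_1(V_0)$ and $\rho=\sqrt{2/\Deg_{\max}}\,d$, which is intrinsic because $\Gamma d(x,\cdot)\le\Deg_{\max}/2$. Then $d(x,V_0)\le1+d(x,W)\le1+2\Deg_{\max}/K$.
\end{proof}

For unbounded degree, the dimension takes over this role. The next estimate does not involve $V_0$. It is the supremum norm form of \cite[Lemma~2.3]{LMP18}, and in this form it has a direct proof.

\begin{proposition}\label{prop:heat}
Suppose that $CD(\kappa,N)$ holds on $V$, with $\kappa\in\RR$ and $N<\infty$. If $f\in\cC_c(V)$ and $\Gamma f\le1$, then for all $t\ge0$,
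\[
Q_t:=\euler^{2\kappa t}\,\Gamma P_tf+a(t)(\Delta P_tf)^2\le1,
\qquad\text{where }a(t):=\frac2N\int_0^t\euler^{2\kappa s}\drm s.
\]
\end{proposition}

\begin{proof}
For $u=P_tf$, the heat equation gives $(\Delta-\partial_t)\Gamma u=2\Gamma_2u$ and $(\Delta-\partial_t)(\Delta u)^2=2\Gamma(\Delta u)$, all sums involved being finite. Thus
\begin{equation}\label{eq:sub}
(\Delta-\partial_t)Q=2\euler^{2\kappa t}\Big(\Gamma_2u-\kappa\Gamma u-\frac1N(\Delta u)^2\Big)+2a\,\Gamma(\Delta u)\ge0.
\end{equation}
Suppose that $Q_T(x)-\varepsilon T>1$ for some $x\in V$ and $T,\varepsilon>0$. Since $t\mapsto P_tf$ is continuous in $\cD$, \eqref{eq:C0} shows that $Q_t$ vanishes at infinity uniformly for $t\in[0,T]$. So $Q_t(y)-\varepsilon t$ attains its maximum on $[0,T]\times V$, and it does so at a positive time because $Q_0\le1$. At that point $\Delta Q\le0$ and $\partial_tQ\ge\varepsilon$, contradicting \eqref{eq:sub}.
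\end{proof}

Each of the two remaining parts now follows from one integration. For (ii), this is the computation of \cite{LMP18}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii) and (iv)]
For (ii), let $x,y\in V$ and $f\in\cF_{\{y\}}$. Proposition~\ref{prop:heat} with $\kappa=K$ gives $\Gamma P_tf\le\euler^{-2Kt}$ and
\[
|P_tf-f|\le\int_0^\infty|\Delta P_sf|\drm s\le\int_0^\infty\sqrt{\frac{KN}{\euler^{2Ks}-1}}\drm s=\frac\pi2\sqrt{\frac NK}.
\]
Hence $f(x)=f(x)-f(y)\le\pi\sqrt{N/K}+\euler^{-Kt}\sigma(x,y)$. Let $t\to\infty$ and apply Proposition~\ref{prop:compare}.

For (iv), let $W=T_1(V_0)$, $\lambda=K+2K_0$ and $f\in\cF_W$. We use Proposition~\ref{prop:heat} with $\kappa=-K_0$, for which $a(t)\ge2t\euler^{-2K_0t}/N$. Since
\[
J_\lambda f-f=(\lambda-\Delta)^{-1}\Delta f=\int_0^\infty\euler^{-\lambda t}\Delta P_tf\drm t,
\]
we get
\[
|J_\lambda f-f|\le\int_0^\infty\euler^{-(K+K_0)t}\sqrt{\frac N{2t}}\drm t=\sqrt{\frac{\pi N}{2(K+K_0)}}=:\delta.
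\]
Proposition~\ref{prop:compare} and Theorem~\ref{thm:distance} now yield
\[
\rho(x,V_0)\le R_\rho+\rho(x,W)\le R_\rho+\frac{4(K+K_0)}K\,\delta=R_\rho+\frac{\sqrt{8\pi N(K+K_0)}}K.\qedhere
\]
\end{proof}

\begin{remark}
As in \cite{LMPR19}, neither completeness nor non-degeneracy has to be assumed if $D:=\Deg_{\max}<\infty$. Completeness is shown by $\eta_k=(1-d(o,\cdot)/\sqrt{kD})_+$ for a fixed vertex $o$. The operator $\Delta+D$ preserves $\cC_c(V)$ and has non-negative entries with row sums $D$. So $\Delta$ is bounded on $\cC_0(V)$ and generates the contraction semigroup $P_t=\euler^{-tD}\euler^{t(\Delta+D)}$ there. As $\Gamma u=\frac12\Delta(u^2)-u\Delta u$, property \eqref{eq:C0} holds with $\cD=\cC_0(V)$, and the proofs above apply unchanged.
\end{remark}

\end{document}
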